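\documentclass[12pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\XX}{\overline{X}}
\newcommand{\CC}{\overline{C}}
\newcommand{\Fr}{\mathbf{F}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\hgt}{\operatorname{ht}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\title[Del Pezzo surfaces with a given anticanonical curve]{Del Pezzo surfaces over finite fields\\ with a given anticanonical curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
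Let $C$ be an elliptic curve over an arbitrary finite field $\F_q$. For each of the $60$ conjugacy classes in $W(E_7)$ we decide whether $C$ is an anticanonical curve on a del Pezzo surface of degree $2$ over $\F_q$ whose Frobenius lies in this class. For $q\ge 11$ we solve the same problem in all degrees $d\le 5$ by a single criterion, which fails for $q=9$.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a del Pezzo surface of degree $d\le5$ over $\F_q$. The lattice $Q=K_X^\perp\subset\Pic(\XX)$ is spanned by a root system $R$, which is $E_8$, $E_7$, $E_6$, $D_5$, $A_4$ for $d=1,\dots,5$. The Frobenius acts on $Q$ by an element $w\in W(R)$, whose conjugacy class is called the \emph{type} of $X$.

Trepalin \cite{Tre16} asked over which fields the $18$ minimal types of degree $2$ occur, and gave a complete answer for $14$ of them. The problem was finished for all $60$ types in \cite{Tre20} and \cite{LT20}, and for odd $q$ the marked surfaces of each type were counted in \cite{Ber22}. In degree $1$, after the partial results of \cite{BFL19}, \cite{Tri26} and \cite{Kar26a}, the existence problem was solved by Karras \cite{Kar26b}.

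These results describe the possible zeta-functions of $X$. We ask for more, and prescribe an anticanonical curve of $X$ up to isomorphism as well. We say that a type is \emph{realised on} an elliptic curve $C$ over $\F_q$ if there is a surface $X$ of this type over $\F_q$ such that $|-K_X|$ has a member $\F_q$-isomorphic to $C$. Let $a$ be the Frobenius trace of $C$, and put
$$
n=q+1-a=|C(\F_q)|,\qquad m=q+1+a,\qquad t=|C(\F_q)[2]|.
$$
We write $C=(3,-2)$ to say that $q=3$ and $a=-2$, and so on. We denote by $C_0$ the curve $y^2=x^3-x$ over $\F_3$, the only one with $q=3$ and $t=4$.

In degree $2$ the type $-w$ is realised on $C$ if and only if $w$ is realised on the quadratic twist of $C$, which has invariants $(q,-a,t)$. So it is enough to treat one type in each of the $30$ pairs $\pm w$, listed in Appendix~A. Our main result does this for all fields and all curves.

\begin{theorem}\label{main}
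A type of del Pezzo surfaces of degree $2$ is realised on $C$ if and only if the condition attached to it below holds.
\begin{enumerate}
\item Types $39$, $46$, $47$: no condition.
\item Type $29$: $n\ge2$. Type $15$: $n\ge3$. Types $24$, $37$: $m\ge2$.
\item Type $1$: $n+t\ge20$. Type $2$: $n+t\ge12$. Type $3$: $q\ge5$ and $n+t\ge8$.
\item Type $5$: $q\ge7$ and $n\ge6$. Type $6$: $q^2-a^2\ge9$.
\item Type $25$: $q\ge3$, $n\ge3$. Type $12$: the same, and $C\ne(3,-1)$.
\item Type $14$: $q\ge3$, $n\ge2$, $m\ge2$. Type $7$: $q\ge3$, $n\ge4$, $m\ge2$.
\item Type $8$: $q\ge3$, $n\ge4$, $C\ne C_0$. Type $13$: the same, and $m\ge2$.
\item Type $4$: $n\ge6$, $C\ne(3,-2)$. Type $11$: $n,m\ge2$, $C\ne(2,-1)$. Type $52$: $m\ge2$, $C\ne(2,0)$.
\item Type $36$: $a\ge0$ if $q=2$. Types $20$, $34$: $m\ge2$, and $a\ge1$ if $q=2$. Type $23$: $n\ge2$, and $a=1$ if $q=2$.
\item Type $19$: $m\ge2$, $C\ne(3,-2)$, and $a=1$ if $q=2$. Type $48$: $C\ne(3,2)$, and $a=-2$ if $q=2$.
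\item Type $17$: either $q\ge4$ and $n\ge2$, or $C$ is $(3,-2)$, $(3,-3)$ or $C_0$. Type $35$: either $q\ge4$ and $n,m\ge2$, or $C=(3,\pm2)$.
\item Type $32$: $q\ge5$, or $q=4$ and $a\ge-1$, or $q=3$ and $a\ge1$.
\end{enumerate}
\end{theorem}

Many of these conditions have a common source. We say that a root system \emph{fits} in an abelian group if some homomorphism from its root lattice to this group kills no root. Lemma~\ref{fit} turns this into explicit inequalities. Let $R^{\pm w}$ be the set of roots $\beta$ with $w\beta=\pm\beta$.

\begin{theorem}\label{all}
Let $q\ge11$ and $1\le d\le5$, and let $C'$ be the quadratic twist of $C$. A type $w$ of degree $d$ is realised on $C$ if and only if $R^w$ fits in $C(\F_q)$ and $R^{-w}$ fits in $C'(\F_q)$. For $q=9$ this is false.
\end{theorem}

\begin{corollary}\label{threshold}
Let $d=1,2,3,4$. Every type of degree $d$ is realised on every elliptic curve over $\F_q$ if and only if $q\ge41$, $27$, $19$, $16$ respectively.
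\end{corollary}

\begin{remark}
Forgetting $C$ in Theorem~\ref{main} gives all the existence statements of the main theorem of \cite{Tre16} and of \cite[Theorem 1.2]{LT20}. From those papers we use only the non-existence results quoted in Theorem~\ref{LT}. No computer calculation is needed. We do not determine the exceptions for $d\ne2$ and $q\le9$, and we do not consider singular curves $C$.
\end{remark}

The paper is organised in the following way.

In Section 2 we translate the problem into one about homomorphisms from $Q$ to $C$. In Sections 3 and 4 we solve it for two families of elements of $W(E_7)$, which preserve a subsystem $D_6$ or $A_5+A_2$. In Section 5 we treat the other types and prove Theorem~\ref{main}. In Section 6 we prove Theorem~\ref{all} and Corollary~\ref{threshold}. Appendix A fixes the numbering of the types.

\section{Periods}

We change the sign of the form on $Q$, so that roots have norm $2$, and we use one symbol for a root system and its lattice. Let $G=C(\overline{\F}_q)$, and let $\pi$ be the Frobenius endomorphism. For a finitely generated abelian group $L$ with an automorphism $w$ of finite order put
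$$
H(L)=\{x\in\Hom(L,G): xw=\pi x\}.
$$
We call $x$ \emph{regular} on a set of roots if it kills none of them. Note that if $x$ kills $\beta$, then it kills $\Z[w]\beta$. Quadratic twisting replaces $\pi$ by $-\pi$, so twisting $C$ and changing the sign of $w$ does not change $H(L)$. For $d=2$ this is the Geiser twist of \cite{Tre16} and \cite{BFL19}.

The next proposition is the classical Torelli theorem for pairs $(X,C)$ (see \cite{Mer82}) combined with descent. For a cuspidal cubic in place of $C$, the same descent argument and a count of homomorphisms are used in \cite[Theorems A and B]{Kar26b}.

\begin{proposition}\label{period}
A type $w$ is realised on $C$ if and only if some $x\in H(Q)$ is regular on $R$.
\end{proposition}

\begin{proof}
If $C\subset X$, then restriction of line bundles gives $x\in H(Q)$. Every root is the difference of two disjoint $(-1)$-curves. They meet $C$ at different points, so $x$ is regular.

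Conversely, let $x$ be regular. Let $I=Q\oplus\Z e_1$ be the abstract Picard lattice, with standard basis $\ell,e_1,\dots,e_{9-d}$, and let $\Fr$ be the Frobenius. Since $\pi-1$ is surjective, there is $P\in\Pic^1(\CC)$ with $\Fr P-P=x(we_1-e_1)$. Sending $e_1$ to $P$ extends $x$ to $\rho\colon I\to\Pic(\CC)$ with $\rho w=\Fr\rho$. Embed $\CC$ in the plane by $\rho(\ell)$. The points $\rho(e_i)$ are distinct. A line through three of them, a conic through six, or a cubic through eight and singular at one of them would cut out on $\CC$ a relation $x(\beta)=0$ with $\beta\in R$. Hence their blowup $\XX$ is a del Pezzo surface, with anticanonical curve $\CC$ and restriction map $\rho$.

Contracting the curves $we_i$ presents $\XX$ as the surface built in the same way from $\rho w=\Fr\rho$, that is, as its own Frobenius conjugate. Thus $\Fr$ extends from $\CC$ to a semilinear automorphism of $\XX$ acting on $I$ as $w$. These data are defined over some $\F_{q^N}$ with $w^N=1$. Over this field the $N$-th power of the semilinear automorphism is linear and acts trivially on $I$, so it is the identity, as $d\le5$. Therefore the pair descends to $\F_q$.
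\end{proof}

Let $\Phi_j$ be the $j$-th cyclotomic polynomial, $K_j=\ker\Phi_j(\pi)\subset G$ and $n_j=|K_j|$. We write $A=K_1$ and $B=K_2$. These groups have orders $n$ and $m$, and $A\cap B=A[2]=B[2]$. One has
$$
n_3=a^2+(q+1)a+q^2-q+1\ge\tfrac34(q-1)^2,\qquad n_4=(q-1)^2+a^2.
$$
The number $n_6$ is $n_3$ of the twist, and $n_8$, $n_{12}$ are $n_4$, $n_6$ of $C$ over $\F_{q^2}$. By the Hasse bound $n_3\ge12$, except in the following cases.
\begin{equation}\label{small}
\begin{array}{c|l}
n_3&C\\ \hline
1&(2,-1),\ (2,-2)\\
3&(2,0),\ (3,-2)\\
4&(3,-1),\ (3,-3)\\
7&(2,1),\ (3,0),\ (4,-2),\ (4,-3)\\
9&(4,-1),\ (4,-4)
\end{array}
\end{equation}
If $w$ acts on a lattice $M$ with characteristic polynomial $\prod\Phi_j^{k_j}$, put $\nu(M)=\prod n_j^{k_j}$. The following lemma will often be used without reference.

\begin{lemma}\label{ext}
Let $L\subset L'\subset M$ be $w$-invariant, with $M/L$ torsion-free, and let $T$ be the torsion subgroup of $M/L'$. Every element of $H(L)$ has exactly $\nu(M/L)$ extensions in $H(M)$. The proportion of them with a given restriction to $L'$ is at most $|H(T)|/\nu(L'/L)$.
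\end{lemma}

\begin{proof}
The map $y\mapsto\pi y-yw$ on $\Hom(M/L,G)$ is a separable isogeny of a power of $C$, of degree $\nu(M/L)$. Being surjective, it allows us to correct any additive extension to an equivariant one, and its kernel acts simply transitively on the latter. The extensions with a given restriction to $L'$, if there are any, form a coset of $H(M/L')$. By the first assertion this group has order $|H(T)|\,\nu(M/L)/\nu(L'/L)$.
\end{proof}

A root system fits in a group if and only if all its components do. The cyclic case of the next lemma is well known (see e.g.\ \cite{KTT10}).

\begin{lemma}\label{fit}
Let $P$ be a finite abelian group generated by two elements.
\begin{itemize}
\item The system $A_k$ fits in $P$ if and only if $|P|\ge k+1$.
\item The system $D_k$ fits in $P$ if and only if $|P|+|P[2]|\ge2k$.
\item The systems $E_6$, $E_7$, $E_8$ fit in a cyclic group $P$ if and only if $|P|\ge12$, $18$, $30$ respectively, and in a non-cyclic one if and only if $|P|\ge9$, $16$, $25$.
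\end{itemize}
In particular, type $1$ is realised on $C$ if and only if $n+t\ge20$.
\end{lemma}

\begin{proof}
The case $A_k$ is clear. Embed $P$ in $(\Q/\Z)^2$. A regular homomorphism $D_k\to P$ is given by $k$ points, distinct up to sign, in a coset of $P$ invariant under $-1$. Such a coset has at most $(|P|+|P[2]|)/2$ elements up to sign, with equality for $P$ itself.

A homomorphism $Q\to\Z/r$ is a point of $\frac1rQ^*/Q^*$. Move it to the fundamental alcove. We see that the diagram of the system of killed roots is obtained from the extended Dynkin diagram by deleting vertices whose marks have sum at most $r$. So a regular homomorphism exists only if $r$ is at least the Coxeter number, and then the height $\hgt$ modulo $r$ is one.

Let $P=\Z/r\times\Z/s$ with $1<r\mid s$. The groups to be excluded embed in those with $(r,s)=(2,4)$ for $E_6$; $(2,6)$, $(3,3)$ for $E_7$; and $(2,12)$, $(3,6)$, $(4,4)$ for $E_8$. In each case every deletion as above leaves a component with Coxeter number greater than $s$, which does not fit in $\Z/s$.

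For the other groups let $c_i$ be the coefficient of the $i$-th simple root, in Bourbaki's numbering. The following homomorphisms are regular whenever $r\ge r_0$ and $s\ge s_0$.
$$
\begin{array}{c|c|l||c|c|l}
&(r_0,s_0)&&&(r_0,s_0)&\\ \hline
E_6&(2,6)&(c_2,\hgt-5c_2)&E_8&(2,14)&(c_1,\hgt-8c_1)\\
E_6&(3,3)&(c_4,\hgt-3c_4)&E_8&(3,9)&(c_2,\hgt-7c_2)\\
E_7&(2,8)&(c_2,\hgt-5c_2)&E_8&(4,8)&(c_6,\hgt-6c_6)\\
E_7&(3,6)&(c_3,\hgt-5c_3)&E_8&(5,5)&(c_5,\hgt-5c_5)\\
E_7&(4,4)&(c_4,\hgt+c_2-4c_4)&&&
\end{array}
$$
Indeed, on positive roots the first coordinate lies in $[0,r_0]$, and when it equals $0$ or $r_0$ the second lies in $[1,s_0-1]$.
\end{proof}

\begin{theorem}[{part of \cite[Theorem 1.2]{LT20}}]\label{LT}
In degree $2$ there are no surfaces of type $5$ for $q\le5$, of type $3$ for $q\le4$, or of types $8$, $12$, $13$, $14$, $25$, $32$ for $q=2$.
\end{theorem}

\section{The case of an invariant subsystem $D_6$}

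Let $w$ act on $D_k\subset\bigoplus\Z\varepsilon_i$ by a signed permutation. Any $x\in H(D_k)$ extends to an additive map $z$ on $\Z^k$. Put $z_i=z(\varepsilon_i)$. Equivariance means that $z(w\varepsilon_i)=\pi z_i+c$ for some $c\in G[2]$ independent of $i$. We write $\pi'z=\pi z+c$. \emph{In constructions we take $c=0$ unless we say otherwise.}

We call a set $\{z,-z\}\subset G$ a \emph{pair}, and call it \emph{ramified} if $2z=0$. Then $x$ is regular if and only if the $z_i$ lie in distinct pairs. The groups $A$ and $B$ contain $(n+t)/2$ and $(m+t)/2$ pairs. They share exactly their $t$ ramified pairs, so together they contain $q+1$.

\begin{remark}\label{exchange}
Suppose that more than $k\ge1$ pairs of $A$ are given, not all congruent modulo $2A$. Then the sums of $k$ of them are not all congruent either, as one sees by exchanging a summand. If $t>1$ and $n\ge6$, then already the unramified pairs are not all congruent, since $n-t>n/t$. The same holds for $B$.
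\end{remark}

Let $k$ be even, put $h=\frac12\sum\varepsilon_i$, and assume that $w$ preserves $D_k^+=D_k+\Z h$. The group $\Omega=G[2]/(\pi-1)G[2]$ has order $t$. Choose $y$ with $2y=x(2h)$, and let $o(x)\in\Omega$ be the class of $\pi y-y-x(wh-h)$. It is additive in $x$, and vanishes exactly when $x$ extends to an element of $H(D_k^+)$. For $c=0$ it is a sum over the cycles of $w$. The cycles $\varepsilon_i\mapsto\varepsilon_i$, $\ \varepsilon_i\mapsto-\varepsilon_i$ and $\varepsilon_i\mapsto\varepsilon_{i+1}\mapsto-\varepsilon_i$ contribute
$$
[z_i]=(\pi-1)(z_i/2),\qquad [z_i]=(\pi+1)(z_i/2),\qquad [z_i]=(\pi^2+1)(z_i/2)
$$
respectively. These formulas define isomorphisms $A/2A\to\Omega$ and $B/2B\to\Omega$, and a surjection $K_4\to\Omega$.

The roots of $E_7$ are those of $D_6$, two roots $\pm\alpha$ orthogonal to $D_6$, and the \emph{spinor roots} $\frac12(\pm\varepsilon_1\pm\dots\pm\varepsilon_6\pm\alpha)$ with an even number of minus signs at the $\varepsilon_i$. Let $w\alpha=\alpha$ and $u\in A$. The computation above, applied to $h+\alpha/2$, shows that
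\begin{equation}\label{glue}
x\in H(D_6)\text{ extends to }Q\text{ with }x(\alpha)=u\iff[u]=o(x).
\end{equation}
In particular, one can take $u\ne0$ if $2A\ne0$ or $o(x)\ne0$. For $w\alpha=-\alpha$ the same holds with $B$ in place of $A$.

We also need a finer decomposition. Put $\alpha_1=\alpha$, $\alpha_2=\varepsilon_5+\varepsilon_6$, $\alpha_3=\varepsilon_5-\varepsilon_6$, and let $D_4$ be the orthogonal complement of these roots. The roots outside $D_4+3A_1$ are $v+\frac12(\pm\alpha_j\pm\alpha_k)$. Here $v$ runs over a \emph{frame}, that is, over the eight unit vectors in a non-zero class of $D_4^*/D_4$. The three frames correspond to the three sets $\{j,k\}$.

\begin{lemma}\label{L2}
Theorem~\ref{main} holds for types $2$ and $3$.
\end{lemma}

\begin{proof}
For type $2$ let $w$ be the reflection in $\alpha$. For type $3$ let $w$ negate $\varepsilon_5,\varepsilon_6$ and fix the other $\varepsilon_i$ and $\alpha$. For a spinor root $\beta$ the vector $\beta-w\beta$ is a root of $D_6+A_1$, so only the roots of $D_6+A_1$ matter. The conditions are necessary by Lemma~\ref{fit}, applied to $D_6$ and $D_4$, and by Theorem~\ref{LT}.

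For type $2$ let $n+t\ge12$. Then $q\ge5$ and $m\ge2$. Take six pairs in $A$. If $t=1$, then $2B\ne0$ and we are done. If $t>1$, we can arrange $\sum z_i\notin2A$, that is, $o(x)\ne0$. This follows from Remark~\ref{exchange} if $A$ has more than six pairs. Otherwise $A$ is $\Z/10$ or $\Z/2\times\Z/4$, and the sum of all six pairs is not in $2A$.

For type $3$ the hypotheses allow us to take $z_1,\dots,z_4\in A$ and $z_5,z_6\in B$ in distinct pairs. This suffices unless $n=t=4$. In that case $z_1+\dots+z_4=0$ and $m\ge8$. We take $z_5$, $z_6$ unramified and incongruent modulo $2B$, and get $o(x)\ne0$.
\end{proof}

\begin{lemma}\label{L5}
Theorem~\ref{main} holds for type $5$.
\end{lemma}

\begin{proof}
Let $w$ be $1$ on $D_4$ and $-1$ on the $\alpha_j$. Assume that $x$ is regular. Then $q\ge7$ and $n+t\ge8$, so we have only to exclude $n=t=4$. In that case either $q=7$ and $B\cong\Z/2\times\Z/6$, or $q=9$, $\pi=3$ and $B=G[4]$. In both groups each coset of $2B$ consists of two pairs.

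Let $v_1,\dots,v_4$ be orthogonal vectors of a frame. The values $x(v_i-v_1)$ are distinct, so they exhaust $A$. Since $x(v_i+v_1)\ne0$ for $i\ne1$, we get $x(2v_1)=0$. So for $\beta=v+\frac12(\alpha_j\pm\alpha_k)$ we have $x(\beta)\in B$ and $2x(\beta)=x(\alpha_j)\pm x(\alpha_k)$. Hence the three values $x(\alpha_j)$ are congruent modulo $2B$, and $x(\alpha_j\pm\alpha_k)=0$ for some $j\ne k$ and some sign. The four corresponding roots $v_i+\frac12(\alpha_j\pm\alpha_k)$ take distinct values in $G[2]$. One of these is zero, a contradiction.

Now let $q\ge7$ and $n\ge6$. We need $z_1,\dots,z_4\in A$ and $z_5,z_6\in B$ in distinct pairs, and a non-zero $u\in B$ with $[u]=\sum[z_i]$. Considering $\beta\pm w\beta$, we see that no spinor root is killed if either all sums $\pm z_1\pm\dots\pm z_4$ or all sums $\pm z_5\pm z_6\pm u$ are non-zero.

Let $t=1$. If $m\ge7$, take $z_5,z_6\ne0$ and $u\ne0,\pm z_5\pm z_6$. Otherwise $A$ is cyclic of order $11$, $13$ or $15$. Take $(z_1,\dots,z_4)=(0,1,2,4)$ in the first case, where $m=5$, and $(1,2,3,5)$ in the other two.

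Let $n=6$. Then $m\ge10$ and $z_1+\dots+z_4\in2A$. Take $z_5,z_6$ unramified and incongruent. There are $m/2\ge5$ admissible values of $u$, all non-zero, and one of them differs from all $\pm z_5\pm z_6$.

Let $t>1$ and $n\ge8$. We arrange $z_1+\dots+z_4\notin2A$. If $m>t$, take $z_5,z_6$ unramified, except that for $B\cong\Z/4$, where $n\ge12$, we take $z_5=1$, $z_6=2$. At least five pairs of $A$ remain, and Remark~\ref{exchange} applies. If $m=t$, then $t=4$ and $n\ge12$. Take $z_1=0$ and unramified $z_2,z_3,z_4$ with sum outside $2A$. Of the three choices of $\{z_5,z_6\}\subset B\setminus0$, at most one gives $o(x)=0$.
\end{proof}

\begin{lemma}\label{L6}
Theorem~\ref{main} holds for type $6$.
\end{lemma}

\begin{proof}
Let $w$ be the product of the reflections in $\varepsilon_1+\varepsilon_2$, $\varepsilon_3+\varepsilon_4$ and $\varepsilon_5+\varepsilon_6$. For a spinor root either $\beta-w\beta$ is a root of $D_6$ or $\beta+w\beta=\pm\alpha$. So again only $D_6+A_1$ matters.

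The points $z_1,z_3,z_5$ satisfy $\pi'^2z=z$. Regularity on $D_6$ means that their pairs lie in three distinct $\pi'$-orbits of length $2$. The equations $\pi'^2z=z$, $\pi'z=z$, $\pi'z=-z$ have $nm$, $n$, $m$ solutions. Hence the number of such orbits is
\begin{equation}\label{deg2}
\tfrac14(nm-n-m+r)=\tfrac14(q^2-a^2-1+r),
\end{equation}
where $r\le4$ is the number of solutions of the first equation in $G[2]$. So $q^2-a^2\ge9$ is necessary. Conversely, if this holds, then either $q^2-a^2\ge12$, or $C$ is $(3,0)$ or $(5,\pm4)$ and $r=4$ for $c=0$. In both cases there are at least three orbits for $c=0$.

It remains to treat the case $2A=0$. Since $wh=-h$, we need $\sum_{i=1,3,5}(z_i-\pi'z_i)\notin2B$. Let $q\ge5$. Then $(n,m)=(2,10)$, or $n=4$ and $m\ge8$. Each non-zero coset of $B$ in $C(\F_{q^2})$ contains at least $m/4$ of our orbits. On such a coset $z-\pi z$ is constant modulo $2B$. It is not in $2B$, since $z-\pi z=2b$ with $b\in B$ gives $z-b\in A\subset B$. So we take $z_1,z_3$ in one non-zero coset and $z_5$ in any non-zero coset.

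If $q\le4$, then $C=C_0$. Take $c\ne0$. Two of the three orbits lie in $G[2]$ and contribute $c+c=0$. The third contributes a non-zero element, and $2B=0$.
\end{proof}

\begin{lemma}\label{L8}
Theorem~\ref{main} holds for types $8$, $13$ and $14$.
\end{lemma}

\begin{proof}
For type $8$ let $w$ send $\varepsilon_4\mapsto-\varepsilon_4$ and $\varepsilon_5\mapsto\varepsilon_6\mapsto-\varepsilon_5$, and fix the other $\varepsilon_i$ and $\alpha$. For types $13$ and $14$ multiply it by the reflection in $\alpha$ and in $\varepsilon_1-\varepsilon_2$ respectively. For a spinor root $\beta-w^2\beta$ is a root of $D_6$. The inequalities are necessary by Theorem~\ref{LT} and by Lemma~\ref{fit} applied to $R^{\pm w}$.

Let $C=C_0$, so that $A=B=K_4=G[2]$. If $c=0$, then $z_5=z_6$. If $c\ne0$, then the solutions of $\pi'z=z$ form only two pairs. This excludes types $8$ and $13$. For type $14$ take $c\ne0$, let $z_1$ lie in the third orbit of the previous proof, let $\pi'z_3=z_3$ and $\pi'z_4=-z_4$, and let $z_5\in G[2]$. The six pairs are distinct, and varying $z_5$ we get $o(x)\ne0$.

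Let $C\ne C_0$. For types $8$ and $13$ take $z_1,z_2,z_3\in A$ and $z_4\in B$ in distinct pairs. For type $14$ take $z_3=0$, a non-zero $z_4\in B$, and $z_1\in C(\F_{q^2})$ outside $A\cup B\cup G[2]$. This is possible, since at least $(n-1)(m-1)\ge5$ points lie outside $A\cup B$. Now $n_4>t$, and any $z_5\in K_4\setminus A[2]$ makes $x$ regular on $D_6$. We are done unless the group containing $x(\alpha)$ is killed by $2$. In that case $t>1$ and $n_4\ge8$. So $t+n_4/t<n_4$, and we can choose $z_5$ with $o(x)\ne0$.
\end{proof}

\begin{lemma}\label{L20}
Theorem~\ref{main} holds for type $20$.
\end{lemma}

\begin{proof}
Let $w$ be $(123)(456)$ on the $\varepsilon_i$ and $-1$ on $\alpha$. For a spinor root $\beta-w^3\beta=\pm\alpha$. It is necessary that $m\ge2$ and that $D_6$ fits in $C(\F_{q^3})$. For $q=2$ and $a=0,-1,-2$ this group has order $9$, $4$, $5$, so these curves are excluded.

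For all other curves $C(\F_{q^3})\setminus A$ has more than six points. So it contains points $z_1$, $z_4$ in different orbits of $-\pi$, which is enough if $t=1$. If $t>1$, take $z_4=z_1+g$ with $g\in A\setminus2A$. The traces of $z_1$ and $z_4$ differ modulo $2A$. Hence the orbits are different and $x(2h)\notin2A$, that is, $o(x)\ne0$.
\end{proof}

\begin{lemma}\label{L17}
Theorem~\ref{main} holds for types $17$ and $35$.
\end{lemma}

\begin{proof}
Let $w$ send $\varepsilon_1\mapsto\varepsilon_2\mapsto-\varepsilon_1$ and $\varepsilon_3\mapsto\varepsilon_4\mapsto-\varepsilon_3$, and fix $\alpha$. It fixes $\varepsilon_5,\varepsilon_6$ for type $17$ and negates them for type $35$. The roots of $D_4$ form six orbits, each spanning a primitive sublattice. Any two orbits span $D_4$, except for three disjoint couples of orbits, which span sublattices of index $2$. So $H(D_4)$ has
$$
(n_4-1)(n_4-5)+3(t-1)
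$$
regular elements. This number vanishes exactly for $q=2$, for $(3,\pm1)$, and for $(3,0)$ with $t=2$. We discard these curves.

\emph{Type $17$.} For a root $\beta$ outside $D_4+3A_1$ the vector $\beta-w\beta=v-wv$ is a root of $D_4$. So we need only extend a regular element of $H(D_4)$ with all $x(\alpha_j)\ne0$. This requires $n\ge2$. Each $\alpha_j$ is killed by the proportion $1/n$ of the extensions, which settles $n\ge4$. For $n=3$ the values $x(\alpha_j)$ are arbitrary, since $D_4+3A_1$ has index $4$.

Let $A=\{0,\tau\}$. Then all $x(\alpha_j)$ must equal $\tau$, so $2z_6=0$. Adding $z_6$ to all $z_i$ we may assume that $z_6=0$, $c=0$ and $z_5=\tau$. By \eqref{glue} we need $z_1,z_3\in K_4\setminus A$ in different $\pi$-orbits with $[z_1]=[z_3]$. They exist for $q\ge4$, where $n_4/2\ge9$. For $C=(3,2)$ the $\Z[i]$-module $K_4$ has order $8$ and two fixed points, so it is $\Z[i]/(2+2i)$. It has only two orbits outside $A$, and $[\,\cdot\,]$ separates them.

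\emph{Type $35$.} Clearly we need $n,m\ge2$. The element $-w^2$ has type $5$, and the twist of $C_0$ over $\F_9$ has four points. So $C_0$ is excluded by Lemma~\ref{L5}. For the remaining curves $n_4-t>4$. Take $z_1,z_3\in K_4\setminus A[2]$ in different $\pi$-orbits, and $z_6=0$. Consider all $(u,z_5)\in A\times B$ with $[u]+[z_5]=[z_1]+[z_3]$. Each of the two coordinates is equidistributed. For a spinor root
$$
\textstyle\sum_{j=0}^3w^j\beta=\pm2\alpha,\qquad\sum_{j=0}^3(-w)^j\beta=\pm2\varepsilon_5\pm2\varepsilon_6.
$$
So it is enough that $u$ and $z_5$ are non-zero and not both of order $2$. If $n\ge m$, the proportion of choices with $2u=0$ or $z_5=0$ is at most $t/n+1/m$. This is less than $1$, because $n\ge5$, $m\ge2$, and $t$ divides $n$ and $m$. The case $m\ge n$ is symmetric.
\end{proof}

\section{The case of an invariant subsystem $A_5+A_2$}

Take an orthonormal basis $e_1,\dots,e_6,f_1,f_2,f_3$ of $\Z^9$, and let $s$ be its sum. Then $E_7$ is the primitive sublattice of $\Z^9+\Z\frac s3$ orthogonal to $\sum e_i$ and $\sum f_k$. Its roots are those of $A_5+A_2$ and $\pm\beta_{ijk}$, where $\beta_{ijk}=e_i+e_j+f_k-s/3$ and $i\ne j$. Let $w=(\sigma,\sigma')\in S_6\times S_3$. By Lemma~\ref{ext} the elements of $H(Q)$ are exactly the maps given by points $y_i=x(e_i)$ and $p_k=x(f_k)$, permuted by $\pi$ according to $w$, and a point $S=x(s/3)\in A$ with
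$$
\textstyle3S=\sum y_i+\sum p_k.
$$
The number of points of degree $3$ in $G$ with trace $g\in A$ is $n_3-|\{p\in A:3p=g\}|$. By \eqref{small} there are three cases. If $n_3=1$, there are no such points. For the curves $(2,0)$, $(3,-2)$, $(4,-4)$, which we call \emph{special}, $A$ is $\Z/3$, $\Z/6$, $(\Z/3)^2$ and the traces fill $A\setminus3A$. For all other curves they fill $A$.

\begin{lemma}\label{L4}
Theorem~\ref{main} holds for types $4$, $7$, $11$, $19$, $23$, $34$, $36$, $15$ and $24$.
\end{lemma}

\begin{proof}
For the first seven types $\sigma'$ is a $3$-cycle, and $\sigma$ has cycle type $1^6$, $2\,1^4$, $2^21^2$, $2^3$, $4\,1^2$, $4\,2$, $5\,1$ respectively. For types $15$ and $24$ the permutation $\sigma$ is a $5$-cycle, and $\sigma'$ is trivial or a transposition. In all cases $\beta_{ijk}-w^r\beta_{ijk}$ is a root of $A_5+A_2$ for some $r$. So we need reduced divisors of degrees $6$ and $3$ on $C$, with closed points of the prescribed degrees, whose total sum is in $3A$.

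The numbers of closed points of degrees $1$, $2$, $4$ are $n$, $n(m-1)/2$, $nm(n_4-1)/4$, and points of degree $5$ always exist. For types $15$ and $24$ the sum is adjusted by the rational point $y_6$, and we get the conditions $n\ge3$ and $m\ge2$. For the first seven types the two divisors exist if and only if $n_3>1$ and, respectively,
\begin{gather*}
n\ge6;\qquad n\ge4,\ m\ge2;\qquad n\ge2,\ n(m-1)\ge4;\qquad n(m-1)\ge6;\\
n\ge2,\ n_4>1;\qquad m\ge2,\ n_4>1;\qquad\text{no further condition}.
\end{gather*}
The condition on the sum matters only for special curves, where it reads $\sum y_i\notin3A$. On such a curve the rational points are not all congruent modulo $3A$. The curve $(4,-4)$ has no points of degree $2$. The other two have three, whose traces represent the three classes modulo $3A$. So exchanging one closed point gives $\sum y_i\notin3A$, unless the divisor consists of all the rational points or of all the points of degree $2$. This happens for type $4$ on $(3,-2)$ and for type $19$ on $(2,0)$ and $(3,-2)$, and there the sum does lie in $3A$. Since $n_4=1$ only for $(2,0)$, we obtain the stated conditions.
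\end{proof}

\begin{lemma}\label{L25}
Theorem~\ref{main} holds for types $25$ and $37$.
\end{lemma}

\begin{proof}
Here $\sigma$ is the cycle $i\mapsto i+1$, and $\sigma'$ is trivial for type $25$ and is $(12)$ for type $37$. Necessity follows from Lemma~\ref{fit} and Theorem~\ref{LT}. It is enough to make $x$ regular on $A_5+A_2$ and on the roots $\beta_{i,i+3,k}$ with $\sigma'k=k$. Indeed, for type $37$ and $k\ne3$ one has $(1+w^3)\beta_{i,i+1,k}=-\beta_{i+2,i+5,3}$, and for every other $\beta_{ijk}$ some $\beta_{ijk}-w^r\beta_{ijk}$ is a root of $A_5+A_2$.

Let $n_3>1$. Choose distinct $p_k$, permuted according to $\sigma'$, and a point $Y$ of degree $3$ with trace $-\sum p_k$. For a special curve this requires $\sum p_k\notin3A$. For type $37$ this is achieved by the choice of $p_3$, and for type $25$ it is possible because $A$ is $\Z/6$ or $(\Z/3)^2$. The equation $y+\pi^3y=Y$ has $mn_6>|G[2]|$ solutions, so one of them is not in $C(\F_{q^3})$. It has degree $6$, because $Y\notin A$. Put $y_i=\pi^iy$ and $S=0$. The values to be checked are $\pi^iY+p_k\notin A$.

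The only remaining case is type $37$ on $(2,-1)$, where $A\cong\Z/4$ and $n_6=7$. Take a non-zero $y\in K_6$, conjugate points $p_1\ne p_2$, and $p_3\in A$ with $2p_3\ne p_1+p_2$. Then $3x(\beta_{i,i+3,3})=2p_3-p_1-p_2\ne0$.
\end{proof}

\section{The remaining types}

Let $\omega$ be a primitive cube root of unity and $\theta=1-\omega$. It acts on $K_3$ as $\pi$. We use the standard model
$$
E_6=\{u\in\Z[\omega]^3:u_1\equiv u_2\equiv u_3\bmod\theta\}
$$
with norm $\frac23\sum|u_i|^2$. Up to units of $\Z[\omega]$ the roots are $\theta e_i$ and $(1,\omega^j,\omega^k)$, so they form twelve systems $A_2$. The other roots of $E_7$ are, up to sign, $27$ roots $\beta$ corresponding to the lines on a cubic surface. Each satisfies $Q=E_6\oplus\Z\beta$, and skew lines give roots differing by a root of $E_6$. Their projections to $E_6^*$ are unit multiples of the vectors $e_i-\omega^je_k$, $i\ne k$.

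\begin{lemma}\label{L32}
Theorem~\ref{main} holds for type $32$.
\end{lemma}

\begin{proof}
Let $w$ act on $E_6$ as $\omega$. By Theorem~\ref{LT} and Lemma~\ref{fit} we need $q\ge3$ and $n_3\ge9$. In view of \eqref{small}, we must show that the only further exception is $(4,-4)$.

The $27$ roots form nine orbits, which are triangles of lines. For $x\in H(E_6)$ call an orbit \emph{active} if $x((1-w)\beta)=0$. An active orbit is killed by exactly one of the $n$ extensions of $x$, and an inactive one by none. Any two orbits contain roots differing by a root of $E_6$. Hence a regular $x\in H(E_6)$ has a regular extension if and only if fewer than $n$ orbits are active.

For $(4,-4)$ we have $K_3=A=G[3]$. So $x$ factors through $E_6/\theta E_6\cong\F_3^3$ and kills a line there. Twelve of the thirteen lines contain roots, and the last contains all the vectors $(1-w)\beta$. So for regular $x$ all nine orbits are active, while $n=9$.

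Let $3\nmid n$. Then $3\nmid n_3$, so $n_3\ge13$, and some $x\in H(E_6)$ kills none of the twelve systems $A_2$. If two orbits were active, then $x(\theta\gamma)=0$ for a root $\gamma\in E_6$, whence $x(\gamma)\in K_3\cap A=0$. So we are done if $n\ge2$. If $n=1$, then $n_3\ge28$. Hence $x$ can be chosen non-zero on all $21$ primitive submodules spanned by the roots of $E_6$ and by the vectors $(1-w)\beta$.

Let $3\mid n$ and $C\ne(4,-4)$. Take $g\in A$ of order $3$ and $k\in K_3\setminus A$, and put
$$
x(u)=\frac{u_1-u_2}{\theta}\,g+u_3k.
$$
Its values on the roots are, up to units, $g$, $\theta k$ and elements of $\pi^jk+A$, so it is regular. Its values on the vectors $\theta(e_i-\omega^je_l)$, $i<l$, are $2g$ and $\pm g-\pi^j\theta k$. So at most three orbits are active, which suffices for $n\ge6$. If $n=3$, then $|\theta K_3|=n_3/3\ge4$. We can then take $\theta k\notin A$, and no orbit is active.
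\end{proof}

\begin{lemma}\label{L12}
Theorem~\ref{main} holds for type $12$.
\end{lemma}

\begin{proof}
Let $w=\operatorname{diag}(\omega,\omega,1)$ on $E_6$. Then $R^w=A_2$, so we need $n\ge3$, and also $q\ge3$. Put $\delta_i=x(\theta e_i)\in K_3$ for $i=1,2$; these points must be non-zero. Up to sign, the following roots remain to be checked:
\begin{enumerate}
\item[(a)] the three fixed roots $\omega^j\theta e_3$;
\item[(b)] the orbits of $(1,\omega^j,\omega^l)$, which can be killed only if $\delta_1+\pi^j\delta_2=0$;
\item[(c)] three orbits outside $E_6$, which can be killed only if $\delta_1=\pi^j\delta_2$ for some $j$.
\end{enumerate}
For all other roots $\beta$ outside $E_6$ the vector $(1-w)\beta$ is a unit multiple of $\theta e_1$ or $\theta e_2$. If $n\ge4$, then (c) is handled by the choice of the extension from $E_6$.

Let $n\ge4$ and $n_3\ne4$. Take $\delta_1=\delta_2\notin G[2]$. This handles (b). Each root in (a) is killed by the proportion $1/n$ of the extensions to $E_6$, so we are done.

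In the other cases consider the maps
$$
x(u)=\frac{u_1-u_2}{\theta}\,\delta_1+u_2k+y(u_3),\qquad\delta_1,k\in K_3,\quad y\in\Hom(\Z[\omega],A).
$$
Here $\delta_2=\theta k-\delta_1$, and (a) requires that $y(1)$, $y(\omega)$, $y(\omega^2)$ be distinct. If $n=3$, let these be the three elements of $A$, let $\delta_1\in A\setminus0$, and take $\theta k\notin A$ as in the previous proof. Then $\delta_2\notin A$, which handles (b) and (c).

If $n_3=4$, then $n$ is $5$ or $7$. Since $|C(\F_{q^3})|$ is prime to $3$, every $x\in H(E_6)$ has the above form. As $K_3\cong\F_4$, we have $\delta_1+\pi^j\delta_2=0$ for some $j$, and then $x(1,\omega^j,\omega^l)=y(\omega^l)$. So we need exactly three distinct non-zero elements of $A$ with sum zero. They exist in $\Z/7$ and do not exist in $\Z/5$.
\end{proof}

An automorphism of $D_4$ and a signed permutation of $\alpha_1,\alpha_2,\alpha_3$ define an element of $W(E_7)$ when they induce the same permutation of the frames. The lattice $D_4$ has an automorphism with characteristic polynomial $\Phi_8$, which transposes two frames. It also has automorphisms with polynomials $\Phi_{12}$ and $\Phi_6^2$, which permute the frames cyclically. This gives the following representatives.
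$$
\begin{array}{c|cccc}
\text{type}&29&52&46&48\\ \hline
\text{on }D_4&\Phi_8&\Phi_8&\Phi_{12}&\Phi_6^2\\
\text{on }3A_1&(T-1)(T^2-1)&(T+1)(T^2+1)&T^3-1&T^3-1
\end{array}
$$
In each case a power of $w$ is $-1$ on $D_4$ and $1$ on $3A_1$. So if $x$ kills a root $v+\frac12(\pm\alpha_j\pm\alpha_k)$, then it kills $2v$.

\begin{lemma}\label{L29}
Theorem~\ref{main} holds for types $29$, $52$ and $46$.
\end{lemma}

\begin{proof}
The proportion of $x\in H(Q)$ regular on $3A_1$ is, respectively,
$$
\Bigl(1-\frac1n\Bigr)\Bigl(1-\frac1{nm}\Bigr),\qquad\Bigl(1-\frac1m\Bigr)\Bigl(1-\frac1{n_4}\Bigr),\qquad1-\frac1{nn_3}.
$$
It is zero in the excluded cases and at least $1/4$ otherwise.

Let $j=8$ or $12$, so that $D_4\cong\Z[\zeta_j]$ as a module, and let $i=\zeta_j^{j/4}$. The orbit of a root of $D_4$ spans $D_4$ or $4A_1$, so its span contains $(1+i)D_4$. Also $2v=(1+i)\gamma$ for the root $\gamma=(1-i)v$. Hence if $x$ kills a root outside $3A_1$, then it kills $2D_4$. The proportion of such $x$ is at most $|K_j[2]|/n_j\le1/9$. Indeed, $n_j\ge48$ for $q\ge3$, while for $q=2$ we have $|G[2]|\le2$, $n_8\in\{9,18,25\}$ and $n_{12}\in\{13,37,49\}$.
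\end{proof}

\begin{lemma}\label{L48}
Theorem~\ref{main} holds for type $48$.
\end{lemma}

\begin{proof}
The system $D_4$ must fit in $K_6$, so $n_6\ge4$. This excludes $(3,2)$ and the curves $(2,a)$ with $a\ge0$. The curve $(2,-1)$ becomes $(4,-3)$ over $\F_4$, and $w^2$ has type $32$, so this curve is excluded by Lemma~\ref{L32}.

For the other curves note that an element of $H(D_4)$ has $nn_3$ extensions. At most $|K_3[2]|\le4$ of them kill $3A_1$, and $|K_3[2]|<nn_3$. The roots of $D_4$ span four primitive $\Z[\omega]$-submodules of rank one, and so do the vectors $2v$. If $n_6>8$, some element of $H(D_4)$ is non-zero on all eight, and we are done.

Otherwise $C$ is one of $(3,0)$, $(3,1)$, $(3,3)$, $(4,2)$, $(4,3)$. A regular element of $H(D_4)$ exists, since four subgroups of index at least $4$ do not cover a group. Choose signs so that $w$ permutes the $\alpha_j$. The lattice $Q/D_4$ has the basis $\frac12(\alpha_j+\alpha_k)$. Up to sign the roots $v+\frac12(\alpha_j+\alpha_k)$ form four orbits, each killed by at most one extension. The roots $v+\frac12(\alpha_j-\alpha_k)$ form four more, each killed by at most $n$ extensions. On all five curves $nn_3>4n+8$.
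\end{proof}

\begin{lemma}\label{L39}
Types $39$ and $47$ are realised on every curve.
\end{lemma}

\begin{proof}
The characteristic polynomial is $\Phi_1\Phi_j$ with $j=7$ or $9$. Put $L=Q\cap\ker\Phi_j(w)\cong\Z[\zeta_j]$. By the Hasse bound $n_j>n$, so there is $x\in H(Q)$ with $x(L)\not\subset A$. Assume that $x$ kills a root $\beta$. This root is not fixed, since $W(D_6)$ has no elements of order $j$. So the saturation of $\Z[w]\beta$ contains $L$. The root lattice $\Z[w]\beta$ has determinant at most $2^7$ and its saturation has determinant at least $2$, so the index is at most $8$. Thus $x(L)$ is a quotient of $\Z[\zeta_j]$ of order at most $8$. Such a quotient is either killed by $1-\zeta_j$ or isomorphic to $\F_8$. The first contradicts the choice of $x$, and the second does not embed in $G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Apply Proposition~\ref{period}. Type $1$ is covered by Lemma~\ref{fit}, and the other $29$ types by Lemmas \ref{L2}--\ref{L17}, \ref{L4}, \ref{L25} and \ref{L32}--\ref{L39}, as recorded in Appendix~A.
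\end{proof}

\section{The case $q\ge11$ in arbitrary degree}

In this section $q\ge11$, so $n,m\ge6$ and $n+m\ge24$. We assume that $R^w$ fits in $A$ and $R^{-w}$ fits in $B$. Put $R_0=R^{w^2}$. This is a parabolic subsystem, so the lattice $L$ spanned by it is primitive. We first find a regular element of $H(L)$ and then extend it. We use the lists of subsystems and of conjugacy classes in \cite{Car72}.

\begin{lemma}\label{invol}
Some element of $H(L)$ is regular on $R_0$.
\end{lemma}

\begin{proof}
Two components of $R_0$ exchanged by $w$ have type $A_k$ with $k\le3$, which fits in $C(\F_{q^2})$. So consider an invariant component. By twisting we may replace $w$ by $-w$ on it. If $w=1$, there is nothing to prove.

For $A_k$ we may assume that $w$ is a permutation, and for $D_k$ that it is a signed permutation. The hypothesis provides enough points, respectively pairs, for the cycles of length $1$; note that $A\cup B$ contains $q+1>k$ pairs. For the cycles of length $2$ there are $n(m-1)/2$ closed points, respectively at least three orbits of pairs by \eqref{deg2}. For $E_7$ apply Theorem~\ref{main}.

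Let $w$ be the reflection in a root $\gamma$ of $E_6$ or $E_8$. A regular element on $\gamma^\perp$ has $m$ extensions, and at most $t<m$ of them kill $\gamma$. The others are regular. The remaining involutions of $W(E_6)$ have types among $3$, $5$, $6$, $9$, $10$ in $W(E_7)$. These types are realised on $C$, and we restrict to $E_6$. Up to sign, four classes in $W(E_8)$ remain.

\emph{Class $3A_1$.} Here $w$ fixes a root $\gamma$ and has type $5$ on $\gamma^\perp=E_7$. A root $\beta$ outside $E_7+A_1$ projects to $v\pm\frac12\alpha_j$ or to $\frac12(\pm\alpha_1\pm\alpha_2\pm\alpha_3)$. So $\beta-w\beta=\pm\alpha_j$ or $\beta+w\beta=\pm\gamma$. Since $n>t$, a regular element of $H(E_7)$ has an extension not killing $\gamma$, and this extension is regular.

\emph{Class $4A_1$ with $R^{\pm w}=4A_1$.} We may assume that $n\le m$. There are $96$ roots with $\beta\perp w\beta$, and they form $24$ invariant systems $2A_1$. For any other root outside $R^{\pm w}$ one of $\beta\pm w\beta$ lies in $R^{\pm w}$. So the proportion of regular elements is at least
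$$
\Bigl(1-\frac1n\Bigr)^4-\frac4m-\frac{24}{nm}.
$$
This is positive: the subtracted terms add up to at most $4/9$ for $n=6$, and to at most $1/2$ for $n\ge7$.

In the last two classes $E_8=D_8^+$, and $w$ fixes $k=6$ or $k=4$ of the $\varepsilon_i$ and negates the others. We need $z_1,\dots,z_k\in A$ and $z_{k+1},\dots,z_8\in B$ in distinct pairs, with $\sum[z_i]=0$.

\emph{Case $k=6$.} Nothing more is needed, since $\beta-w\beta$ is a root of $D_8$ for every root $\beta\notin D_8$. For $t=1$ the choice is clear. For $t>1$ take $z_1,\dots,z_6$ with $g=\sum_{i\le6}[z_i]\ne0$, as in Lemma~\ref{L2}. The equation $[z_7]+[z_8]=g$ has $m^2/t$ solutions, and at most $2m$ of them involve a ramified pair. This suffices unless $m=8$ and $t=4$. In that case first take $z_7,z_8$ unramified with $g=[z_7]+[z_8]\ne0$. Since $n\ge16$, each coset of $2A$ contains at least two pairs. Take one pair from each of the cosets $0$ and $g$, and two from each of the others.

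\emph{Case $k=4$.} It is enough to have, in addition, all $\pm z_1\pm\dots\pm z_4\ne0$. We may assume that $n\ge m$, so $n\ge12$. Let $t=1$. If $A$ is cyclic, take $(z_1,\dots,z_4)=(1,2,3,5)$. Otherwise $n\ge25$, and we can avoid the $24$ equations $z_i=0$, $z_i=\pm z_j$, $z_1\pm z_2\pm z_3\pm z_4=0$. Then take any four pairs in $B$. If $m=6$, then $q=11$ and $A\cong\Z/18$, and we take $(1,2,3,8)$ in $A$ and $(0,1,2,3)$ in $B$.

Let $t>1$ and $m\ge8$. By Remark~\ref{exchange} choose $z_5,\dots,z_8$ with $g=\sum_{i\ge5}[z_i]\ne0$. It remains to find four unused pairs in $A$ whose classes add up to $g$. For $t=2$ apply Remark~\ref{exchange} to the unramified pairs, of which there are at least five. For $t=4$ some point of $G[2]$ is unused, since the sum of all four is zero; take it as $z_1$. Three unramified pairs can have any sum modulo $2A$. Indeed, either every coset of $2A$ contains an unramified pair, or $A\cong(\Z/4)^2$ and every non-zero coset contains two.
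\end{proof}

\begin{lemma}\label{extend}
Every element of $H(L)$ regular on $R_0$ has an extension regular on $R$.
\end{lemma}

\begin{proof}
Embed $Q$ primitively in $\Lambda=E_8$, so that $w\in W(E_8)$, and consider all extensions $x\in H(\Lambda)$. Call an \emph{atom} a minimal system of the form $\Psi=R\cap\Z[w]\beta$, $\beta\in R$. Distinct atoms are disjoint, and $x$ is regular if it kills no atom. We need only consider atoms outside $R_0$. Let $p(\Psi)$ be the proportion of extensions killing $\Psi$. Call $\Psi$ \emph{light} if $p(\Psi)\le|\Psi|/400$, and \emph{heavy} otherwise. We want to show that $\sum p(\Psi)<1$. Light atoms contribute at most $3/5$, so it is enough that heavy ones contribute less than $2/5$.

Let $V_0=\ker(w^2-1)$ and $V_j=\ker\Phi_j(w)$ in $\Lambda\otimes\Q$. The dimension of $V_0$ is even. Say that $\Psi$ has \emph{level} $j\in\{3,4,6\}$ if $\Psi\subset V_0+V_j$. Let $L'=L+\Z\Psi$, and let $T$ be the torsion of $\Lambda/L'$. By Lemma~\ref{ext}
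\begin{equation}\label{pbound}
p(\Psi)\le|H(T)|/\nu(L'/L).
\end{equation}

\emph{Atoms without a level.} We have $n_3,n_6\ge75$ and $n_4\ge100$. The numbers $n_3n_6$, $n_8$, $n_{12}$ are at least $\frac34(q^2-1)^2$. The numbers $n_5$, $n_{10}$ are at least $(q^{5/2}-1)^2/(q^{1/2}+1)^2$, and $n_j\ge(q^{1/2}-1)^{12}$ if $\deg\Phi_j\ge6$. Hence $\nu(L'/L)\ge7500$, and also $|\Psi|\ge8$. A root sublattice of $E_8$ has $|T|\le9$, unless it is $8A_1$ and $T\cong(\Z/2)^4$. In the latter case $w$ permutes the eight summands non-trivially, so it acts non-trivially on $T$, and $|H(T)|\le128$. Thus always $p(\Psi)\le128/7500$, and $\Psi$ is light.

\emph{Atoms of level $j$.} Twisting exchanges the levels $3$ and $6$, so let $j=3$ or $4$. Write $\beta=\beta_0+\beta_j$ for $\beta\in\Psi$. By minimality $(\beta,w^2\beta)\ne1$, and for $j=4$ also $(\beta,w^2\beta)\ne-1$. So either $\beta\in V_j$, and we call $\Psi$ \emph{pure}, or $\beta\perp w^2\beta$. In the second case $\beta-w^2\beta\in\Lambda\cap V_j$ has norm $4$, and $\beta_j$ has norm $4/3$ for $j=3$ and norm $1$ for $j=4$.

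Let $\Lambda_j$ be the projection of $\Lambda$ to $V_j$. Write $\beta_j=\mu\lambda$ with $\mu\in\Z[\zeta_j]$ and $\lambda$ primitive in the free $\Z[\zeta_j]$-module $\Lambda_j$. Adding elements of $H(\Lambda_j)$ to $x$ shows that $p(\Psi)\le1/|\mu K_j|$. In particular, $\Psi$ is light if $\mu$ is a unit. The lattice $\Lambda_j$ pairs integrally with $\beta-w^2\beta$, and with $\beta$ in the pure case. It follows that $\mu\mid\theta$ for pure atoms of level $3$, and $\mu\mid2$ for all others. So
$$
p(\Psi)\le\tfrac3{25}\ \text{ (level $3$, pure)},\quad p(\Psi)\le\tfrac4{75}\ \text{ (level $3$, not pure)},\quad p(\Psi)\le\tfrac1{25}\ \text{ (level $4$)}.
$$

\emph{Case $\dim V_0\le2$.} For an atom with a level $L'$ has rank at most $4$. So $T=0$, unless $L'=4A_1$ and $T=\Z/2$. By \eqref{pbound} the atom can be heavy only in the latter case, and only if $L$ has rank $2$. We may then assume that $L=\langle\varepsilon_7\pm\varepsilon_8\rangle$, and $T\ne0$ forces $\Psi=\{\pm\varepsilon_i\pm\varepsilon_k\}$ with $i,k\le6$ and $w\varepsilon_i=\pm\varepsilon_k$. So heavy atoms contribute at most $3/25$.

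\emph{Case $\dim V_0\ge4$ and $\dim V_j\le2$ for $j=3,4,6$.} The lattice $\Lambda\cap V_j$ has, up to units, at most one vector of norm $2$ and at most one of norm $4$, and for $j=3$ it does not have both. So there is at most one pure atom of level $j$, and all other atoms of this level contain roots with one and the same component $\beta_j$. For $j=3$ the components $\beta_0$ of these roots have norm $2/3$ and mutual products at most $-1/3$, so there are at most three of them. For $j=4$ they are unit vectors with non-positive mutual products, so there are at most $2\dim V_0$ of them. Each atom accounts for two, coming from $\beta$ and $-w^2\beta$. Thus each of the levels $3$ and $6$ contributes at most $4/25$, and level $4$ at most $(1+\dim V_0)/25$. There is one level if $\dim V_0=6$, and there are at most two if $\dim V_0=4$. The total is at most $9/25$.

\emph{Case $\dim V_0=\dim V_j=4$.} Let $j=3$. Then $\theta\Lambda_3\subset\Lambda$. For an atom which is not pure $\mu$ is a unit, since otherwise $\theta\lambda$ would have norm $1$. The element $w^2$ lies in the class $2A_2$, so there are at most two pure atoms. They contribute at most $6/25$.

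Let $j=4$. Then $w^2$ lies in one of the two classes $4A_1$. If $\Lambda\cap V_4=D_4$, then $\Lambda_4=D_4^*$ has minimal norm $1$. So only pure atoms can be heavy, and there are at most six of them. Otherwise $V_4$ contains $8$ roots, and $96$ roots satisfy $\beta\perp w^2\beta$. Then there are at most $2+12$ atoms in all, and $\sum p(\Psi)\le14/25$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{all}]
The groups $A$ and $B$ are $C(\F_q)$ and $C'(\F_q)$, and any $x\in H(Q)$ maps $R^w$ to $A$ and $R^{-w}$ to $B$. So the condition is necessary by Proposition~\ref{period}. It is sufficient by Lemmas \ref{invol} and \ref{extend}. For the twist of $C_0$ over $\F_9$ we have $A=G[2]$ and $B=G[4]$. For type $5$ the systems $R^w=D_4$ and $R^{-w}=3A_1$ fit in these groups, but the type is not realised, by Theorem~\ref{main}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{threshold}]
For $q\ge41$, $27$, $19$, $16$ the Hasse bound gives $n,m\ge30$, $18$, $12$, $9$ respectively. So the whole of $R$ fits in $A$ and in $B$ by Lemma~\ref{fit}, and Theorem~\ref{all} applies.

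Conversely, every $a$ prime to $q$ with $a^2\le4q$ is the trace of an elliptic curve over $\F_q$ by \cite[Theorem 4.1]{Wat69}. The largest such $a$ gives $n\le7$ for $q\le13$; $n=10$ for $q=16,17$; $n=12,15,17$ for $q=19,23,25$; and $n=18,20,21,22,26$ for $q=27,29,31,32,37$. By Lemma~\ref{fit} the system $D_5$, $E_6$, $E_7$, $E_8$ respectively does not fit in these groups. So below the stated bounds the type $w=1$ is not realised on some curve.
\end{proof}

\appendix
\section{Types of del Pezzo surfaces of degree $2$}

The numbers and the Carter graphs are those of \cite[Appendix A]{Tre16}. We distinguish classes with equal graphs as follows. For types $5$, $6$, $13$, $14$, $25$, $26$ the system $R^w$ is $D_4$, $4A_1$, $A_3$, $2A_1$, $A_2$, $A_1$, and the type of $-w$ is $10$, $9$, $22$, $21$, $38$, $37$ respectively. This is compatible with \cite[Theorem 1.2]{LT20}. The minimal types are printed in bold.

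\begin{center}
\small
\begin{tabular}{|c|c|c|c||c|c|c|c|}
\hline
$w$&Graph&$-w$&Lemma&$w$&Graph&$-w$&Lemma\\ \hline
1&$\varnothing$&\textbf{49}&\ref{fit}&20&$2A_2+A_1$&\textbf{45}&\ref{L20}\\
2&$A_1$&\textbf{31}&\ref{L2}&23&$A_3+A_2$&42&\ref{L4}\\
3&$2A_1$&18&\ref{L2}&24&$A_4+A_1$&\textbf{43}&\ref{L4}\\
4&$A_2$&\textbf{53}&\ref{L4}&25&$A_5$&38&\ref{L25}\\
5&$3A_1$&10&\ref{L5}&29&$D_5$&41&\ref{L29}\\
6&$3A_1$&9&\ref{L6}&32&$3A_2$&\textbf{60}&\ref{L32}\\
7&$A_2+A_1$&\textbf{40}&\ref{L4}&34&$A_3+A_2+A_1$&30&\ref{L4}\\
8&$A_3$&33&\ref{L8}&\textbf{35}&$2A_3$&28&\ref{L17}\\
11&$A_2+2A_1$&27&\ref{L4}&36&$A_4+A_2$&\textbf{59}&\ref{L4}\\
12&$2A_2$&\textbf{55}&\ref{L12}&37&$A_5+A_1$&26&\ref{L25}\\
13&$A_3+A_1$&22&\ref{L8}&39&$A_6$&\textbf{57}&\ref{L39}\\
14&$A_3+A_1$&21&\ref{L8}&46&$E_6$&\textbf{58}&\ref{L29}\\
15&$A_4$&\textbf{54}&\ref{L4}&47&$E_6(a_1)$&\textbf{56}&\ref{L39}\\
17&$D_4(a_1)$&\textbf{50}&\ref{L17}&48&$E_6(a_2)$&\textbf{51}&\ref{L48}\\
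19&$A_2+3A_1$&16&\ref{L4}&\textbf{52}&$A_7$&\textbf{44}&\ref{L29}\\ \hline
\end{tabular}
\end{center}

\end{document}
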